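\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{defn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\ol}{\overline}
\newcommand{\rH}{\mathrm H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\EE}{\mathbf E}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fib}{fib}
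\DeclareMathOperator{\dv}{div}

\title{Chern classes on singular varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective scheme of dimension $n$ over a finite field. Consider the classes in $\rH^{2r}(\ol X,\Ql(r))$ that have weight zero and lie in the $r$-th step of the Leray filtration for the Zariski topology. We prove that they are spanned by Chern classes of vector bundles, for every $r$ if $X$ has isolated singularities, and for arbitrary singularities if $r\ge n-2$. This covers all projective schemes of dimension at most four, and answers in these cases the finite-field form of a question of Biswas and Srinivas. For every $X$ and $r$ we also characterise the span of the Chern classes by a condition on supports alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex variety. The Chern classes of vector bundles span a subspace of $\rH^{2r}(X,\Q)$, for which there are two descriptions.
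\begin{enumerate}[(a)]
\item According to the Hodge conjecture, it is $F^r\cap \rH^{2r}(X,\Q)$.
\item By a theorem of Bloch and Ogus \cite{BO}, it is the $r$-th step $L^r\rH^{2r}(X,\Q)$ of the Leray filtration for the map from the analytic to the Zariski topology.
\end{enumerate}
When $r=1$, the group in (b) consists of the Zariski-locally trivial classes.

Neither description survives on singular varieties. For $r=1$ the two conditions together still characterise the classes of line bundles, on normal varieties by Biswas--Srinivas \cite{BS} and on seminormal ones by Barbieri-Viale--Rosenschon--Srinivas \cite{BRS}. Biswas and Srinivas asked whether $F^r\cap L^r$ is spanned by Chern classes for all $r$. Over $\mathbb C$ this is not expected without further hypotheses, see \cite[Introduction]{BV} and Bloch's example in \cite[Appendix A]{Jan}. Recently Shuddhodan and Srinivas \cite{SS} proved the case $r=1$ for proper reduced schemes over finite fields, with a weight condition in place of $F^1$.

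This article treats higher codimension over a finite field $k$. Let $\ell\ne\operatorname{char}k$ be a prime. For a projective $k$-scheme $X$ put $\ol X=X\times_k\ol k$, and let
\[
A^r(\ol X)\subseteq \rH^{2r}(\ol X,\Ql(r))
\]
be the $\Ql$-span of the classes $\ch_r(V)$ of vector bundles $V$ on $\ol X$.

\begin{mainthm}
Let $X$ be a projective $k$-scheme of dimension $n$ and let $r\ge0$. Suppose that
\begin{enumerate}[\upshape(i)]
\item $X$ is reduced and has isolated singularities, or
\item $r\ge n-2$, or $r\le 1$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
A^r(\ol X)=L^r\rH^{2r}(\ol X,\Ql(r))\ \cap\ \rH^{2r}(\ol X,\Ql(r))^{w=0}.
\end{equation}
In particular \eqref{eq:main} holds for all $r$ when $n\le 4$.
\end{mainthm}

We do not prove \eqref{eq:main} in the remaining case, where the singular locus has positive dimension and $2\le r\le n-3$. There our argument reduces it to Parshin's conjecture (Proposition~\ref{prop:descent}). With a stronger form of local triviality we do obtain a result without restrictions. For every $X$ and $r$, a class lies in $A^r(\ol X)$ if and only if its support can be put in general position (Theorem~\ref{thm:movable}).

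\emph{Strategy of the proof.} In case (i), a class in $L^r$ is represented by a cycle on the smooth locus together with trivialisations of coniveau $r-1$ near the singular points. The weight condition forces these to be given by rational functions. Descriptions of this kind go back to Collino \cite{Col} and Pedrini--Weibel \cite{PW}.

In case (ii) we descend along a smooth projective hypercover. A class in $L^r$ gives a cycle on the first level whose two pullbacks to the next level are rationally equivalent, that is, an operational Chow class \cite{Kim}. As in Arapura's study of the complex case \cite{Ara}, the further obstructions lie in higher Chow groups. For $r\ge n-2$ all of these are known to vanish except $\CH^d(Y,1)\otimes\Q$, with $Y$ smooth projective of dimension $d$. The vanishing of this group is a case of Parshin's conjecture, known for instance for products of curves \cite{Sou}. We know of no published proof in general, and give one in \S\S\ref{sec:mixing}--\ref{sec:K1}. It follows Garland's method of deducing vanishing from a spectral gap \cite{Gar}. The gap comes from the Lang--Weil estimates, much as in Tao's algebraic regularity lemma \cite{Tao}.

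\emph{Necessity of both conditions.} In \cite{SS} one finds a smooth surface with a weight-zero class outside $L^1\rH^2$, and a normal surface with a nonzero class of weight $-1$ inside $L^1\rH^2$. Taking the product with the class of a point in $\mathbb P^{r-1}$ shows that neither condition in \eqref{eq:main} can be omitted for any $r\ge1$.

\emph{Relation to the Tate conjecture.} The same descent shows that the Tate conjecture for divisors on smooth varieties implies the Tate conjecture, in all codimensions and in terms of Chern classes, for singular projective threefolds (Proposition~\ref{prop:tate}).

\section{Setup and Preliminaries}

\begin{para}[Conventions]
From now on schemes are separated and of finite type over $\ol k$, so the scheme $\ol X$ of the introduction is written $X$. Varieties and curves are integral. A \emph{general} point of a variety is a point of a suitable dense open subset. We abbreviate $\rH^j_Z(X,\Ql(r))$ to $\rH^j_Z(X,r)$.

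A finite diagram of schemes descends to a finite field, whose geometric Frobenius then acts on these groups with Weil numbers as eigenvalues \cite{Del}. The weight-zero part $V^{w=0}$ is a direct summand of such a module $V$. It is exact in $V$ and independent of the field of definition. It contains the subspace $V_{\mathrm{fo}}$ of vectors fixed by a power of Frobenius.
\end{para}

\begin{para}[Motivic cohomology]\label{para:mot}
Let $R\Gamma_M(X,r)$ be Beilinson motivic cohomology of weight $r$, tensored with $\Ql$. We use the following facts.
\begin{enumerate}[(M1)]
\item If $Y$ is smooth of pure dimension $d$ and $Z\subseteq Y$ is closed, then
\[
\rH^j_{M,Z}(Y,r)=\CH_{d-r}(Z,2r-j)\otimes\Ql ,
\]
where higher Chow groups with a lower index are graded by dimension. The Zariski cohomology sheaves of $R\Gamma_M(-,r)$ on $Y$ vanish in degrees $>r$.
\item The theory is represented in a six-functor formalism and satisfies $h$-descent \cite{CD19}.
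\item For $X$ projective, the Chern character is an isomorphism
\[
K_0(X)\otimes\Ql\cong\bigoplus_r\rH^{2r}_M(X,r).
\]
This holds for homotopy $K$-theory \cite{CD19}, which agrees rationally with $K$-theory in characteristic $p$ \cite{Wei}.
\item The $\ell$-adic realisation commutes with the six operations \cite[\S7.2]{CD16}. It gives a morphism of presheaves of complexes $\cl\colon R\Gamma_M(-,r)\to R\Gamma(-,\Ql(r))$, compatible with Chern classes.
\end{enumerate}
Every motivic class is a combination of classes defined over finite fields, so $\cl$ takes values in the finite-order part. By (M3) and (M4),
\begin{equation}\label{eq:Amot}
A^r(X)=\cl\,\rH^{2r}_M(X,r)\qquad\text{for $X$ projective.}
\end{equation}
\end{para}

\begin{para}[The Leray filtration]
Fix $r$. Let $\lambda$ be the morphism from the pro-\'etale site of $X$ to its Zariski site, and put
\[
\cE=R\lambda_*\Ql(r),\qquad \cF=\tau_{\le r}\cE .
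\]
Then $L^r\rH^{2r}(X,r)$ is the image of $\rH^{2r}_\Zar(X,\cF)\to\rH^{2r}(X,r)$. This map is contravariantly functorial in $X$.
\end{para}

\begin{lem}\label{lem:support}
For any scheme $T$, every class in $\rH^m_\Zar(T,\cF)$ vanishes on the complement of a closed subset of codimension $\ge m-r$.
\end{lem}

\begin{proof}
We may assume $c=m-r\ge1$. The colimit of the cohomology of these complements is the cohomology of their intersection. This is the space of points of codimension $<c$, which is noetherian of dimension $\le c-1$. Since $\cF$ lies in degrees $\le r$, Grothendieck's vanishing theorem applies.
\end{proof}

For a function field $K/\ol k$, let $\rH^1(K)$ be the colimit of $\rH^1(V,1)$ over the smooth models $V$ of $K$.

\begin{lem}\label{lem:units}
The Kummer map $K^\times\otimes\Ql\to\rH^1(K)^{w=0}$ is bijective.
\end{lem}

\begin{proof}
By the norm, this map is a retract of the corresponding map for any finite extension of $K$. By \cite{dJ} we may therefore assume that $K$ has a smooth projective model $Y$. Consider the exact sequence
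\[
0\to\rH^1(Y,1)\to\rH^1(K)\to\operatorname{Div}(Y)\otimes\Ql\to\rH^2(Y,1).
\]
The first term has weight $-1$. The group $\operatorname{Pic}^0(Y)$ is torsion and $\operatorname{NS}(Y)\otimes\Ql$ injects into $\rH^2(Y,1)$. So the kernel of the last map is spanned by the principal divisors. It equals $K^\times\otimes\Ql$ because $\ol k^\times$ is torsion.
\end{proof}

\begin{lem}\label{lem:compare}
Let $U$ be smooth and $r\ge1$.
\begin{enumerate}[\upshape(i)]
\item If $Z\subseteq U$ is closed of codimension $\ge r$, then $\rH^j_{M,Z}(U,r)=0$ for $j\neq2r$ and $\rH^j_Z(U,r)=0$ for $j<2r$. In degree $2r$ the map $\cl$ is bijective.
\item If $D\subseteq U$ is closed of codimension $\ge r-1$, then $\cl\colon\rH^j_{M,D}(U,r)\to\rH^j_D(U,r)^{w=0}$ is bijective for $j=2r-1$ and injective for $j=2r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (M1) and purity. In degree $2r$ both groups have as a basis the components of $Z$ of codimension $r$.

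For (ii), take the colimit of the localisation sequences over all $Z\subseteq D$ of codimension $\ge r$ in $U$. By (i) and purity we get an exact sequence
\[
0\to\rH^{2r-1}_D(U,r)\to\bigoplus_V\rH^1(\ol k(V))\to\bigoplus_{V'}\Ql\to\rH^{2r}_D(U,r).
\]
Here $V$ and $V'$ run over the subvarieties of $D$ of codimension $r-1$ and $r$ in $U$. The motivic sequence has $\ol k(V)^\times\otimes\Ql$ in place of $\rH^1(\ol k(V))$, and its last map is surjective. Take weight-zero parts and apply Lemma~\ref{lem:units}.
\end{proof}

\begin{lem}\label{lem:smooth}
For $Y$ smooth, the cycle class factors through an isomorphism
\[
\CH^r(Y)\otimes\Ql\xrightarrow{\ \sim\ }\rH^{2r}_\Zar(Y,\cF),
\]
which is compatible with pullback along morphisms of smooth schemes.
\end{lem}

\begin{proof}
By the last assertion of (M1), $\cl$ factors canonically through $\cF$ on smooth schemes. This defines the map and gives its functoriality. The cohomology sheaves $\cH^b$ of $\cE$ have Gersten resolutions \cite{BO,CHK}, so $\rH^a(Y,\cH^b)=0$ for $a>b$. Hence
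\[
\rH^{2r}_\Zar(Y,\cF)=\rH^r(Y,\cH^r)=\operatorname{coker}\Bigl(\bigoplus_{V\in Y^{(r-1)}}\rH^1(\ol k(V))\to\bigoplus_{Y^{(r)}}\Ql\Bigr).
\]
The target of the residue map has weight zero, so the map factors through the weight-zero part of its source. By Lemma~\ref{lem:units} the cokernel is $\CH^r(Y)\otimes\Ql$.
\end{proof}

\section{Main Result}

Throughout this section $X$ is projective of dimension $n$. We restate the Main Theorem in the notation of \S2. The case $r=0$ is trivial.

\begin{thm}\label{thm:main}
Let $r\ge1$. If $X$ is reduced with isolated singularities, or if $r\ge n-2$, or if $r=1$, then
\[
A^r(X)=L^r\rH^{2r}(X,r)\cap\rH^{2r}(X,r)^{w=0}.
\]
\end{thm}

\begin{defn}
A closed subset $Z\subseteq X$ is \emph{$r$-proper} for a finite family of closed subvarieties $S_j\subseteq X$ if $Z\cap S_j$ has codimension $\ge r$ in $S_j$ for every $j$. A class in $\rH^{2r}(X,r)$ is \emph{movable} if, for every such family, it vanishes on the complement of some $r$-proper closed subset.
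\end{defn}

For $r=1$, a class is movable precisely when it vanishes on a neighbourhood of every finite set of points.

\begin{thm}\label{thm:movable}
For every $X$ and every $r\ge1$, the space $A^r(X)$ consists exactly of the movable classes.
\end{thm}

One inclusion in each theorem is immediate. The opposite inclusions are proved in \S\ref{sec:proof}.

\begin{lem}\label{lem:easy}
Every class in $A^r(X)$ has weight zero, lies in $L^r$, and is movable.
\end{lem}

\begin{proof}
A vector bundle on $X$ becomes globally generated after an ample twist. It is therefore pulled back along a morphism $f\colon X\to G$, where $G$ is the product of a Grassmannian and a projective space. So its $\ch_r$ is the pullback of the class of a codimension $r$ cycle on $G$. This class has weight zero, and it lies in $L^r$ by Lemma~\ref{lem:smooth} and functoriality. By Kleiman's theorem \cite{Kle}, the preimage of a general translate of the support of the cycle is $r$-proper for any given family.
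\end{proof}

\section{Isolated singularities}

\begin{prop}\label{prop:isolated}
Let $X$ be a reduced scheme whose singular locus $\Sigma$ is finite, and let $r\ge1$. Every weight-zero class $\alpha\in L^r\rH^{2r}(X,r)$ lies in $\cl\,\rH^{2r}_M(X,r)$.
\end{prop}

\begin{proof}
Put $U=X\setminus\Sigma$. For $x\in\Sigma$ let $W_x$ be an open neighbourhood with $W_x\cap\Sigma=\{x\}$, and put $W_x^\circ=W_x\setminus\{x\}$. Let $\mathcal G$ be a presheaf of complexes on $X$ satisfying Zariski descent. Excision along $\Sigma$ gives
\[
R(\mathcal G):=\fib\Bigl(\mathcal G(X)\to\bigoplus_x\mathcal G(W_x)\Bigr)\simeq\fib\Bigl(\mathcal G(U)\to\bigoplus_x\mathcal G(W_x^\circ)\Bigr).
\]
For closed subsets $Z\subseteq D\subseteq U$ of codimension $\ge r$ and $\ge r-1$, put
\[
R_{Z,D}(\mathcal G)=\fib\Bigl(\mathcal G_Z(U)\to\bigoplus_x\mathcal G_D(W_x^\circ)\Bigr),
\]
where subscripts denote supports. There are maps $R_{Z,D}(\mathcal G)\to R(\mathcal G)\to\mathcal G(X)$, natural in $\mathcal G$. The cone of the first is
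\begin{equation}\label{eq:cone}
\fib\Bigl(\mathcal G(U\setminus Z)\to\bigoplus_x\mathcal G(W_x^\circ\setminus D)\Bigr).
\end{equation}

\emph{Lifting to supports.} Lift $\alpha$ to $\rH^{2r}_\Zar(X,\cF)$. The stalks of $\cF$ have no cohomology in degree $2r$, so the lift vanishes on the $W_x$ once these are small enough. It then comes from a class $a\in\rH^{2r}R(\cF)$.

By Lemma~\ref{lem:support} we can choose $Z$ so that $a$ vanishes in $\rH^{2r}(U\setminus Z,\cF)$. The image of $a$ in $\rH^{2r}$ of \eqref{eq:cone} then comes from $\bigoplus_x\rH^{2r-1}(W_x^\circ\setminus D,\cF)$. By the same lemma it vanishes after $D$ is enlarged. So $a$ lifts to $\rH^{2r}R_{Z,D}(\cF)$, and hence $\alpha$ lifts to $\rH^{2r}R_{Z,D}(\cE)$.

\emph{Taking weight zero.} All the chosen subsets are defined over a finite field, so $\alpha$ has a lift of weight zero. Consider the exact sequence
\[
\bigoplus_x\rH^{2r-1}_D(W_x^\circ,r)\to\rH^{2r}R_{Z,D}(\cE)\to\rH^{2r}_Z(U,r)\to\bigoplus_x\rH^{2r}_D(W_x^\circ,r).
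\]
The corresponding motivic sequence maps to its weight-zero part. By Lemma~\ref{lem:compare} this map is bijective on the first and third terms and injective on the fourth. It is therefore surjective on the second. Thus $\alpha$ is the image of a class in $\rH^{2r}R_{Z,D}(R\Gamma_M(-,r))$, and so of a class in $\rH^{2r}_M(X,r)$.
\end{proof}

\section{Correlations over large finite fields}\label{sec:mixing}

\begin{para}[Fibrations]
Call a morphism of varieties a \emph{fibration} if it is dominant with geometrically irreducible generic fibre. Composites of fibrations are fibrations. On a dense open subset of its source, a fibration is flat and its nonempty fibres are irreducible. This property passes to smaller open subsets. If the fibres have dimension $e$, then by Lang--Weil \cite{LW} each nonempty fibre over an $\F_Q$-point has $Q^e(1+O(Q^{-1/2}))$ rational points, uniformly in the point. Here $\F_Q$ runs over the extensions of a field of definition.

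Given a variety $T$, we put the uniform probability measure on $T(\F_Q)$. For a morphism $T\to Z$, let $\EE_Z$ be the orthogonal projection of the real Hilbert space $L^2(T(\F_Q))$ onto the functions pulled back from $Z$. We write $\EE$ when $Z$ is a point, and $A\approx B$ when $\|A-B\|=O(Q^{-1/4})$.
\end{para}

\begin{lem}\label{lem:mixing}
Let $T\to Z\to W$ and $T\to Z'\to W$ be fibrations with the same composite. Shrink the four varieties so that the four maps are flat and surjective with irreducible fibres. Suppose that
\[
P=T\times_{Z'}T\longrightarrow Z\times_WZ
\]
is a fibration, which is the case if $T\to Z\times_WZ'$ is one. Then for every sufficiently small dense open $T'\subseteq T$ we have $\EE_Z\EE_{Z'}\approx\EE_W$ on $L^2(T'(\F_Q))$.
\end{lem}

\begin{proof}
If $T\to Z\times_WZ'$ is a fibration, then so are both maps in
\[
P\to Z\times_WZ'\times_WZ\to Z\times_WZ .
\]
This justifies the sufficient condition.

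Let $P^\circ\subseteq P$ be a dense open subset on which the map to $Z\times_WZ$ is flat with irreducible fibres. Take $T'$ so small that its image in $Z$ lies in the image of $P^\circ$ under the first projection. Put $P'=T'\times_{Z'}T'$.

Let $z$ be in the image of $T'(\F_Q)$, lying over $w\in W(\F_Q)$. The fibre $P_z$ is irreducible, and $P'_z$ and $P^\circ_z$ are nonempty open subsets of it. For a function $f$ on $Z(\F_Q)$, the value $(\EE_Z\EE_{Z'}f)(z)$ is an average over $P'_z(\F_Q)$ of $f$ composed with the second projection. The weights in this average are uniform up to a factor $1+O(Q^{-1/2})$. The map $P'_z\cap P^\circ_z\to Z_w$ is flat with irreducible fibres. So by Lang--Weil the average differs from the mean of $f$ on $Z_w(\F_Q)$ by $O(Q^{-1/2})\sup|f|$. The same is true of $(\EE_Wf)(w)$.

Hence $\EE_Z\EE_{Z'}\EE_Z-\EE_W$ has norm $O(Q^{-1/2})$ for the supremum norm. This operator is self-adjoint, so its $L^2$-norm equals its spectral radius and satisfies the same bound. Finally, it equals $BB^*$ for $B=\EE_Z\EE_{Z'}-\EE_W$.
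\end{proof}

For the rest of this section, and in \S\ref{sec:K1}, let $S$ be a smooth projective surface and let $L$ be the fifth power of a very ample line bundle. Subschemes of length $\le6$ impose independent conditions on $|L|$. For a finite set $B\subset S$ we write $|L|_B$ for the members passing through $B$. The next lemma is valid over any algebraically closed extension of $\ol k$.

\begin{lem}\label{lem:monodromy}
Let $\Gamma$ be a union of distinct smooth curves $\Gamma_j\subset S$, and let $B$ be a set of at most two points. The general members $D\in|L|_B$, equipped with an ordering of each of the sets $(D\cap\Gamma_j)\setminus B$, form an irreducible variety.
\end{lem}

\begin{proof}
Let $\Gamma^\circ$ be the smooth locus of $\Gamma$ with $B$ removed. A general $D$ meets each $\Gamma_j$ transversally, and meets $\Gamma\setminus B$ only in $\Gamma^\circ$. We must show that the monodromy group is the product of the symmetric groups.

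The triples $(D,y,y')$ with $y\ne y'$ in $D\cap\Gamma_j\cap\Gamma^\circ$ form a projective bundle over an irreducible base. So the group is doubly transitive on the $j$-th set.

Now take $D$ general among the members tangent to $\Gamma_j$ at a given point of $\Gamma^\circ$. By independence of conditions, the contact has order two, all other intersections with the curves $\Gamma_i$ are transversal, and $D$ misses the singular points of $\Gamma$ outside $B$. The incidence variety $\{(D,y):y\in D\cap\Gamma^\circ\}$ is smooth and generically \'etale over $|L|_B$. Over the strict henselisation at $D$ it splits into sections and one integral double cover. So the group contains a transposition of the $j$-th set that fixes all other points. Its conjugates generate the $j$-th symmetric group.
\end{proof}

Put $\delta=L\cdot L$. Let $T$ be the scheme of tuples $(C,D,x_1,\dots,x_\delta)$, where $C,D\in|L|$ are smooth and meet transversally in the distinct points $x_i$. By Lemma~\ref{lem:monodromy} it is a variety, and its projections to the varieties of $C$, of $(C,x_1)$ and of $(C,x_1,x_2)$ are fibrations. We label a projection by the data it retains.

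\begin{prop}\label{prop:corr}
On every sufficiently small dense open subset of $T$, and for $i\ne j$,
\[
\EE_{C,x_i}\EE_{C,x_j}\approx\EE_C,\qquad
\EE_{C,x_i}\EE_{D,x_i}\approx\EE_{x_i},\qquad
\EE_{C,x_i}\EE_{D,x_j}\approx\EE .
\]
The same estimates hold with $C$ and $D$ exchanged.
\end{prop}

\begin{proof}
By symmetry we may take $(i,j)=(1,2)$. Since the projections to $(C,x_1,x_2)$ and to $(x_1,x_2)$ are fibrations, Lemma~\ref{lem:mixing} gives the first estimate and also $\EE_{x_1}\EE_{x_2}\approx\EE$.

Let $B$ be $(x_1)$ or $(x_1,x_2)$, and take $Z=(C,B)$, $Z'=(D,B)$ and $W=B$ in Lemma~\ref{lem:mixing}. The geometric generic fibre of $P$ over $(B,C,C')$ is birational to the variety of Lemma~\ref{lem:monodromy} for $\Gamma=C\cup C'$. Hence
\begin{equation}\label{eq:CB}
\EE_{C,B}\EE_{D,B}\approx\EE_B .
\end{equation}
For $B=(x_1)$ this is the second estimate.

Next take $Z=(x_1,x_2)$, $Z'=(C,x_1)$ and $W=x_1$. Then $P$ fibres over the variety of tuples $(C,x_1,x_2,x_2')$, which is generically a projective bundle over the triples $(x_1,x_2,x_2')$. So $\EE_{C,x_1}\EE_{x_1,x_2}\approx\EE_{x_1}$, and symmetrically $\EE_{x_1,x_2}\EE_{D,x_2}\approx\EE_{x_2}$. With \eqref{eq:CB} we obtain
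\begin{align*}
\EE_{C,x_1}\EE_{D,x_2}
&=\EE_{C,x_1}\EE_{C,x_1,x_2}\EE_{D,x_1,x_2}\EE_{D,x_2}\\
&\approx\EE_{C,x_1}\EE_{x_1,x_2}\EE_{D,x_2}
\approx\EE_{x_1}\EE_{x_2}\approx\EE .\qedhere
\end{align*}
\end{proof}

\section{The vanishing of the obstruction groups}\label{sec:K1}

For $Y$ smooth of pure dimension $d$, the group $\CH^d(Y,1)$ is the homology of
\begin{equation}\label{eq:gersten}
\bigoplus_{\dim V=2}K_2(\ol k(V))\xrightarrow{\ \partial\ }\bigoplus_{\dim C=1}\ol k(C)^\times\xrightarrow{\ \dv\ }Z_0(Y).
\end{equation}

\begin{thm}\label{thm:K1}
If $Y$ is smooth and projective of pure dimension $d$, then $\CH^d(Y,1)\otimes\Q=0$.
\end{thm}

The main step is a dual statement on the surface $S$.

\begin{prop}\label{prop:dual}
Let $h=(h_C)\colon\bigoplus_{C\subset S}\ol k(C)^\times\to\R$ be a homomorphism with $h\circ\partial=0$. There is a function $b\colon S(\ol k)\to\R$ such that $h_C(f)=b(\dv f)$ for all smooth curves $C\subset S$ and all $f\in\ol k(C)^\times$.
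\end{prop}

\begin{proof}
All curves in this proof are smooth. Since $\ol k^\times$ is torsion and $\R$ is divisible, we can write $h_C(f)=\beta_C(\dv f)$ for a function $\beta_C\colon C(\ol k)\to\R$. We may change each $\beta_C$ by a constant. For distinct curves $C,D$ put
\[
\omega(C,D)=\sum_{x\in C\cap D}(C\cdot D)_x\bigl(\beta_C(x)-\beta_D(x)\bigr),
\]
and extend bilinearly. The identity $h(\partial\{f,g\})=0$ says that
\begin{equation}\label{eq:rec}
\omega(A,A')=0\quad\text{for principal divisors $A,A'$ without common component.}
\end{equation}
Subtracting one function on $S(\ol k)$ from all the $\beta_C$ does not change $\omega$. Our aim is to make every $\beta_C$ zero by these two operations.

\emph{Step 1: general flags.} Fix distinct $C_0,D_0\in|L|$. Applying \eqref{eq:rec} to $C-C_0$ and $D-D_0$ shows that $\omega(C,D)=\varphi(C)+\psi(D)$ for general $(C,D)\in|L|^2$, with suitable functions $\varphi,\psi$. Put
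\[
u(C,x)=\beta_C(x)-\varphi(C)/\delta,\qquad v(D,x)=\beta_D(x)+\psi(D)/\delta .
\]
Choose a small dense open $T'\subseteq T$ that is stable under permuting the $x_i$ and exchanging $C$ with $D$. On it,
\begin{equation}\label{eq:sum}
\sum_iu(C,x_i)=\sum_iv(D,x_i).
\end{equation}

Work on $T'(\F_Q)$. Let $b_Q(x)$ be the mean of $u(C,x_1)$ over the locus $x_1=x$, and put
\[
u_i=u(C,x_i)-b_Q(x_i),\qquad v_i=v(D,x_i)-b_Q(x_i).
\]
Then $\sum u_i=\sum v_i$ by \eqref{eq:sum}. By symmetry $\EE_{x_i}u_i=0$ for all $i$, and hence $\EE u_i=0$. Also $\|u_i\|$, $\|v_i\|$, $\EE_Cu_i$ and $\EE_Dv_i$ do not depend on $i$.

Put $N=\|u_1\|^2+\|v_1\|^2$. Proposition~\ref{prop:corr} gives $\langle u_i,v_j\rangle=O(Q^{-1/4})N$ for all $i,j$. For $i\ne j$ it gives
\[
\langle u_i,u_j\rangle=\|\EE_Cu_1\|^2+O(Q^{-1/4})N,\qquad
\langle v_i,v_j\rangle=\|\EE_Dv_1\|^2+O(Q^{-1/4})N.
\]
Therefore
\[
0=\Bigl\|\sum u_i-\sum v_i\Bigr\|^2\ge\bigl(\delta-O(Q^{-1/4})\bigr)N,
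\]
and $N=0$ for all large $Q$.

Let $\fF$ be the image of $T'$ in the variety of flags $(C,x)$, and let $S_1$ be the image of $\fF$ in $S$. Both are dense open subsets. Any two points of $\fF$ lift to $T'(\F_Q)$ for some large $Q$. So on $\fF$ the value $u(C,x)$ depends only on $x$. After applying our two operations we may assume that
\begin{equation}\label{eq:gen}
\beta_D(x)=0\qquad\text{for }(D,x)\in\fF .
\end{equation}

\emph{Step 2: general points of other curves.} Let $A=\sum n_j\Gamma_j$ be a principal divisor with distinct smooth components and all $n_j\neq0$. Suppose that $\beta_D$ vanishes on $D\cap\bigcup\Gamma_j$ for general $D\in|L|$. By \eqref{eq:gen} this holds if every $\Gamma_j$ meets $S_1$. We claim that each $\beta_{\Gamma_j}$ is constant outside a finite set.

By \eqref{eq:rec}, $\omega(A,D)$ is independent of $D$. So the sum
\[
\sum_jn_j\sum_{x\in D\cap\Gamma_j}\beta_{\Gamma_j}(x)
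\]
is constant on a dense open subset of the variety of Lemma~\ref{lem:monodromy} with $B=\emptyset$. By that lemma with two base points, the projection to any two of the ordered points is a fibration. By Lemma~\ref{lem:mixing}, any two terms of the sum have covariance at most $O(Q^{-1/4})$ times the product of their standard deviations. As the sum has variance zero, so does each term when $Q$ is large. The claim follows.

We normalise these constants to be zero, which is consistent with \eqref{eq:gen}. Then $\omega(A,D)=0$ for general $D$, and hence
\begin{equation}\label{eq:AD}
\omega(A,D)=0\quad\text{for every smooth $D\in|L|$ that is not a component of $A$.}
\end{equation}

In the remaining steps we are given a curve $E$, a point $y\in E$ and a dense open subset of $S$. We choose a principal divisor $A$ in which $E$ has coefficient $1$, and whose other components are smooth, miss $y$, and meet the given open set. Such an $A$ exists because $E$ is linearly equivalent to a difference of very ample divisors.

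\emph{Step 3: points of a dense open set.} Call a pair of distinct points $(y,y')\in S\times S_1$ \emph{bad} if no $D$ through both has $(D,y')\in\fF$. For fixed $y'$, the members $D$ with $(D,y')\notin\fF$ form a proper closed subset of $|L|_{y'}$. It contains only finitely many of the distinct hyperplanes $|L|_{y,y'}$. So the bad pairs form a constructible set of dimension $\le2$. Hence there is a dense open $S_2\subseteq S_1$ such that each $y\in S_2$ is the first entry of only finitely many bad pairs.

Let $y\in E\cap S_2$. Choose $A$ with respect to $S_2$, and take $D$ general in $|L|_y$. Then $(D,y)\in\fF$. For each component $\Gamma_j$ of $A$, the pairs $(D,y')$ with $D\in|L|_y$ and $y'\in D\cap\Gamma_j\setminus\{y\}$ form an irreducible variety. It is generically finite over $|L|_y$, and it meets $\fF$ by the choice of $S_2$. So at every point $y'\ne y$ of $D\cap\Gamma_j$ we have $\beta_D(y')=0$ by \eqref{eq:gen}, and $\beta_{\Gamma_j}(y')=0$ by Step~2. Now \eqref{eq:AD} reads $\beta_E(y)=0$. Thus $\beta_E$ vanishes on $E\cap S_2$ for every curve $E$ that meets $S_2$.

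\emph{Step 4: the remaining points.} Let $E$ meet $S_2$ and let $y\in E\setminus S_2$. For general $D\in|L|_y$, the other points of $D$ on the support of $A$ lie in $S_2$. By Step~3 and \eqref{eq:AD} we get $\beta_E(y)=\beta_D(y)$. One $D$ serves for any two such curves $E$, so this value depends only on $y$. After subtracting a function supported on $S\setminus S_2$, we have $\beta_E=0$ for every $E$ that meets $S_2$.

Finally let $E\subseteq S\setminus S_2$. We now know that $\beta_D=0$ for general $D\in|L|$, so Step~2 applies to $A$. Using \eqref{eq:AD} with $D$ general in $|L|_y$, we get $\beta_E(y)=0$ for every $y\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
We may assume $Y$ connected. For $d\le1$ the group is $0$ or $\ol k^\times$, so let $d\ge2$. Let $\xi=\sum(C_i,f_i)$ be a cycle in \eqref{eq:gersten}, and put $\Gamma=\bigcup C_i$.

Cut $Y$ successively by $d-2$ general hypersurfaces of large degree containing $\Gamma$. At each stage the section is smooth at the generic points of $\Gamma$, and by Bertini's theorem it is smooth off $\Gamma$. We obtain a surface $S_0\supseteq\Gamma$ which is a local complete intersection with isolated singularities, hence normal. Choose a resolution $S\to S_0$ on which the exceptional curves and the strict transforms of the $C_i$ are smooth.

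Regard the $f_i$ as functions on the strict transforms. The sum of their divisors is supported on the exceptional fibres and has degree zero on each. These fibres are connected, and Jacobians over $\ol k$ have only torsion points. So a nonzero multiple of this zero-cycle is a sum of divisors of functions on exceptional curves. Consequently a nonzero multiple of $\xi$ is the pushforward of a cycle $\xi'$ on $S$ supported on smooth curves.

For every $h$ as in Proposition~\ref{prop:dual} we have $h(\xi')=b(\dv\xi')=0$. Hence $\xi'$ is torsion modulo the image of $\partial$, and so is $\xi$.
\end{proof}

\begin{cor}\label{cor:vanish}
Let $Y$ be a smooth projective variety of dimension $d$, and let $i\ge1$. Then $\CH^r(Y,i)\otimes\Q=0$ if $d\le r-i+1$, and also if $r=1$.
\end{cor}

\begin{proof}
For $r=1$ the group $\CH^1(Y,i)$ is $\ol k^\times$ or $0$. Otherwise use localisation. It shows that $\CH^r(Y,i)$ has a filtration by subquotients of sums of groups $\CH^{r-d+v}(\ol k(V),i)$, for subvarieties $V$ of dimension $v$. Such a group vanishes unless $v\le i+d-r\le1$.

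For $v=0$ it is torsion, because $K_i(\ol k)$ is torsion \cite{Qui}. The case $v=1$ occurs only for $d=r-i+1$, and the group is then the Milnor $K$-group $K_i^M(\ol k(V))$. For $i\ge2$ this is torsion by \cite{BT}. The case left is $i=1$ and $d=r$, which is Theorem~\ref{thm:K1}.
\end{proof}

\section{Descent along a hypercover}

\begin{para}[Weight complexes]\label{para:weights}
We recall the following from \cite{Bon10,Bon11}; see also \cite{GS96,GS09}. Every geometric motive $M$ over $\ol k$ with rational coefficients has a weight complex. It is a bounded complex of Chow motives, well defined up to homotopy. Let $\Phi$ be an additive contravariant functor from Chow motives to vector spaces. Applying $\Phi$ to the weight complex and taking cohomology defines a cohomological functor $M\mapsto\rH^a_\Phi(M)$. For a scheme $W$ we write $\rH^a_\Phi(W)$ for its value on the motive with compact support $M^c(W)$.

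Let $X$ be projective of dimension $n$. By \cite{dJ} it has a proper hypercover $X_\bullet\to X$ with smooth projective terms and $\dim X_0\le n$. By $h$-descent this hypercover computes the weight complex, so that $\rH^a_\Phi(X)=\rH^a(\Phi(X_\bullet))$. Put $\Phi_i=\CH^r(-,i)\otimes\Ql$. There is a convergent weight spectral sequence
\begin{equation}\label{eq:wss}
E_2^{a,2r-i}=\rH^a_{\Phi_i}(X)\Longrightarrow\rH^{2r+a-i}_M(X,r),
\end{equation}
whose edge map onto the column $a=0$ is pullback to $X_0$.
\end{para}

\begin{lem}\label{lem:dimension}
Suppose that $\Phi(Y)=0$ for all smooth projective $Y$ of dimension $\le e$. Then $\rH^a_\Phi(W)=0$ whenever $\dim W\le a+e$.
\end{lem}

\begin{proof}
Argue by induction on $\dim W$, for all $a$ at once. Let $U\subseteq W$ be a dense open subset with complement $Z$. In the exact sequence
\[
\rH^{a-1}_\Phi(Z)\to\rH^a_\Phi(U)\to\rH^a_\Phi(W)\to\rH^a_\Phi(Z)
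\]
the outer terms vanish by induction. So $\rH^a_\Phi(U)\cong\rH^a_\Phi(W)$.

By \cite{dJ} we can choose $U$ smooth, with a finite flat cover $U'$ that is dense open in a smooth projective scheme $Y$. Then $\rH^a_\Phi(U)$ is a direct summand of $\rH^a_\Phi(U')\cong\rH^a_\Phi(Y)$. The last group is zero for $a\ne0$. For $a=0$ it is $\Phi(Y)$, which vanishes because then $\dim Y\le e$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $X$ be projective of dimension $n$. Suppose that $\CH^r(Y,i)\otimes\Q=0$ for all $i\ge1$ and all smooth projective $Y$ of dimension $\le n-i-1$. Let $\alpha\in\rH^{2r}(X,r)^{w=0}$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha|_{X_0}=\cl(z)$ for some $z\in\ker\bigl(\Phi_0(X_0)\to\Phi_0(X_1)\bigr)$, then $\alpha\in A^r(X)$.
\item If $\alpha\in L^r\rH^{2r}(X,r)$, then $\alpha\in A^r(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The class $z$ lies in the term $E_2^{0,2r}$ of \eqref{eq:wss}. The differentials leaving this term land in subquotients of $\rH^{i+1}_{\Phi_i}(X)$ with $i\ge1$. These groups vanish by Lemma~\ref{lem:dimension}, applied with $e=n-i-1$. So $z$ is the pullback of a class $\zeta\in\rH^{2r}_M(X,r)$.

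The difference $\cl(\zeta)-\alpha$ has weight zero and vanishes on $X_0$. By cohomological descent and \cite{Del}, the kernel of $\rH^{2r}(X,r)\to\rH^{2r}(X_0,r)$ has only negative weights. Hence $\alpha=\cl(\zeta)$, and \eqref{eq:Amot} applies.

(ii) Lift $\alpha$ to $\rH^{2r}_\Zar(X,\cF)$ and pull the lift back to $X_0$. By Lemma~\ref{lem:smooth} the result is an element $z\in\Phi_0(X_0)$ with $\cl(z)=\alpha|_{X_0}$. The two face maps $X_1\to X_0$ have the same composite to $X$. By the functoriality in that lemma, the two pullbacks of $z$ agree in $\Phi_0(X_1)$. Now apply (i).
\end{proof}

Parshin's conjecture predicts that the hypothesis of Proposition~\ref{prop:descent} holds for all $n$ and $r$.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is Lemma~\ref{lem:easy}. For isolated singularities, the other follows from Proposition~\ref{prop:isolated} and \eqref{eq:Amot}.

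If $r\ge n-2$, then $n-i-1\le r-i+1$ for every $i$. In this case, and also for $r=1$, Corollary~\ref{cor:vanish} supplies the hypothesis of Proposition~\ref{prop:descent}. Part (ii) of that proposition completes the proof.
\end{proof}

\medskip\noindent\textbf{Movable classes.}\par\smallskip

\begin{proof}[Proof of Theorem~\ref{thm:movable}]
For a constructible motive $M$ on $X$ and a closed subset $Z\subseteq X$, let $C_Z(M)$ be the cone of the realisation map from the motivic to the $\ell$-adic cohomology of $M(r)$ with supports in $Z$. Call $M$ \emph{good} if there is a finite family of subvarieties such that, for every $Z$ which is $r$-proper for it, $C_Z(M)$ has no cohomology in degrees $\le2r$. Good motives are stable under extensions, fibres of morphisms, and direct summands.

We claim that $f_*\Q_W$ is good for every projective morphism $f\colon W\to X$. We may assume $W$ reduced. Suppose first that $W$ is smooth and connected. Take as our family the irreducible components of the closures of the loci in $X$ where $f$ has a given fibre dimension. If $Z$ is $r$-proper for this family, then $f^{-1}(Z)$ has codimension $\ge r$ in $W$. The claim then follows from Lemma~\ref{lem:compare}(i).

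In general we argue by induction on $\dim W$. By \cite{dJ} there are a smooth projective $Y$, a morphism $g\colon Y\to W$ and a smooth dense open $j\colon U\hookrightarrow W$ such that $g^{-1}(U)$ is dense in $Y$ and finite, flat and surjective over $U$. Put $B=W\setminus U$ and $B'=g^{-1}(B)$. By the trace map, $f_*j_!\Q_U$ is a direct summand of the fibre of the map from the direct image of $\Q_Y$ on $X$ to that of $\Q_{B'}$. This fibre is good, by the smooth case and induction. Finally $f_*\Q_W$ is an extension of the direct image of $\Q_B$ by $f_*j_!\Q_U$. This proves the claim.

In particular $\Q_X$ is good. A movable class lifts to $\rH^{2r}_Z(X,r)$ for some $Z$ with $\rH^{2r}C_Z(\Q_X)=0$, so it comes from motivic cohomology. By \eqref{eq:Amot} it lies in $A^r(X)$. The converse is part of Lemma~\ref{lem:easy}.
\end{proof}

\medskip\noindent\textbf{Relation to the Tate conjecture.}\par\smallskip

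The case $r=1$ of the next statement is due to Shuddhodan and Srinivas \cite{SS}.

\begin{prop}\label{prop:tate}
Assume that $\rH^2(Y,1)_{\mathrm{fo}}$ is spanned by divisor classes for every smooth projective $Y$. Let $X$ be projective of dimension $n$. Then
\[
A^r(X)=\rH^{2r}(X,r)_{\mathrm{fo}}\qquad\text{for $r\le1$ and for $r\ge n-1$.}
\]
In particular this holds for all $r$ when $n\le3$.
\end{prop}

\begin{proof}
The inclusion $\subseteq$ is clear, and so is the case $r=0$. Let $r\geq1$ and $\alpha\in\rH^{2r}(X,r)_{\mathrm{fo}}$. The components of $X_0$ have dimension $\le n$. By the assumption and the hard Lefschetz theorem \cite{Del}, we have $\alpha|_{X_0}=\cl(z)$ for some $z\in\Phi_0(X_0)$.

Let $\Phi$ be the kernel of the cycle class map on $\Phi_0$. The coboundary of $z$ is a cocycle in $\Phi(X_1)$. For $r=1$ the functor $\Phi$ is zero. For $r\ge n-1$ it vanishes on smooth projective varieties of dimension $\le n-1$, because zero-cycles of degree zero on them are torsion. In both cases $\rH^1_\Phi(X)=0$ by Lemma~\ref{lem:dimension}.

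We can therefore change $z$ by an element of $\Phi(X_0)$ so that its coboundary vanishes. Corollary~\ref{cor:vanish} and Proposition~\ref{prop:descent}(i) now give $\alpha\in A^r(X)$.
\end{proof}

\end{document}
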